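\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ls}{\mathcal{L}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Bb}{\overline{B}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\Mo}{(\mathrm{M}_{r,\gamma})}
\DeclareMathOperator{\capa}{cap}

\title[Mol\v{c}anov's criterion on Lie groups]{Mol\v{c}anov's criterion for\\ Schr\"odinger operators on Lie groups}
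\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Ls$ be the intrinsic sub-Laplacian on a noncompact connected sub-Riemannian Lie group. We characterize all the potentials $V$, bounded from below, for which $\Ls+V$ has purely discrete spectrum. The integral of $V$ over a ball must diverge as the ball goes to infinity, even after the removal of any set whose capacity is at most $\gamma$ times that of the ball; every $\gamma\in(0,1)$ is allowed. In dimension at least two, we determine exactly which families of radii and of parameters $\gamma$ yield a criterion. We also prove two-sided bounds for the eigenvalue counting function, and a linear comparison between the bottoms of the Dirichlet and Neumann spectra on balls.
\end{abstract}

\maketitle

\section{Introduction}

Our purpose is to decide, in terms of the size of the potential alone, when a Schr\"odinger operator
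\[
\Hs_V=\Ls+V
\]
on a Lie group has purely discrete spectrum. Here $\Ls$ is the sub-Laplacian of a left-invariant sub-Riemannian structure, and $V$ is locally integrable and bounded from below. On $\R^n$ the answer is classical. Mol\v{c}anov~\cite{Mo} showed that the spectrum is discrete precisely when the integral of $V$ over a cube of any fixed size diverges as the cube goes to infinity, even after removing a subset whose capacity is at most $\gamma$ times that of the cube. His $\gamma$ is a small dimensional constant. Answering a question of Gelfand, Maz'ya and Shubin~\cite{MS} proved that every $\gamma\in(0,1)$ will do. They also let $\gamma$ depend on the size $r$ of the cube, and found that testing all small cubes is enough exactly when $\limsup_{r\to0}r^{-2}\gamma(r)=\infty$.

Beyond $\R^n$, Kondratiev and Shubin~\cite{KS} extended Mol\v{c}anov's theorem, with small $\gamma$, to Riemannian manifolds of bounded geometry, and Lenz, Stollmann and Wingert~\cite{LSW} gave abstract variational criteria for Dirichlet forms. The work closest to ours is that of Bruno and Calzi~\cite{BC}. They proved that on a Lie group the spectrum of $\Hs_V$ is discrete if and only if the bottom $\sigma_D(B)$ of its Dirichlet spectrum on a ball $B$, or equivalently the bottom $\sigma_N(B)$ of its Neumann spectrum, diverges as $B$ goes to infinity. This is again a spectral condition. Characterizations in terms of the size of $V$ were obtained in~\cite{BC} for potentials of polynomial type and for locally doubling Muckenhoupt weights, and Nicola~\cite{Ni} later showed that the doubling assumption is automatically satisfied. We know of no such characterization for general potentials in the sub-Riemannian case, even on the Heisenberg group.

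Let $G$ be a noncompact connected Lie group with identity $e$, left Haar measure $\mu$, horizontal gradient $\nabla$ and Carnot--Carath\'eodory balls $B(x,r)$. For a compact set $F$ and a ball $B$ of radius $r$, put
\begin{gather*}
\capa_r(F)=\inf\bigg\{\int_G\big(|\nabla u|^2+\max(1,r^{-2})\,u^2\big)\,\dd\mu\colon u\geq1\text{ on }F\bigg\},\\
M_\gamma(B)=\inf\bigg\{\int_{\Bb\setminus F}V\,\dd\mu\colon F\subseteq\Bb\text{ compact},\ \capa_r(F)\leq\gamma\capa_r(\Bb)\bigg\},
\end{gather*}
and consider Mol\v{c}anov's condition
\begin{equation}\tag{$\mathrm{M}_{r,\gamma}$}
\lim_{x\to\infty}M_\gamma(B(x,r))=\infty .
\end{equation}
To a non-empty set $S\subseteq(0,\infty)\times(0,1)$ of pairs $(r,\gamma)$ we attach the number
\begin{equation}\label{Theta}
\Theta(S)=\sup_{(r,\gamma)\in S}\frac{\gamma}{(1-\gamma)\,\phi(r)},\qquad \phi(r)=\min(1,r^2)+\mu(B(e,r)).
\end{equation}
Our main result is a complete description of the criteria of this type:
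\begin{itemize}
\item if $\Theta(S)=\infty$, then $\Hs_V$ has purely discrete spectrum if and only if $\Mo$ holds for all $(r,\gamma)\in S$ (Theorem~\ref{thm:main});
\item if $\Theta(S)<\infty$ and $\dim G\geq2$, then this equivalence fails for some locally bounded $V\geq0$ (Theorem~\ref{thm:sharp}).
\end{itemize}
In particular, any fixed $\gamma\in(0,1)$ may be used, and the threshold of Maz'ya and Shubin is the correct one on every Lie group of dimension at least two. One may also test a single radius, provided that $\gamma\to1$. This last criterion, and the classification of arbitrary families $S$, seem to be new even on $\R^n$.

The proofs are quantitative, and they also give:
\begin{itemize}
\item the comparison $\sigma_N(B)\leq\sigma_D(B)\leq C(\sigma_N(B)+r^{-2})$ for balls of bounded radius $r$ (Theorem~\ref{thm:DN}). It rests on an inequality of optimal order whose validity was left open in~\cite{BC} (Proposition~\ref{prop:layer});
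\item two-sided bounds, for arbitrary potentials, on the eigenvalue counting function and on the bottom of the essential spectrum (Theorem~\ref{thm:count} and Corollary~\ref{cor:ess});
\item on stratified groups, the optimal order $(1-\gamma)^{-2}$ of the constant in the capacitary upper bound for the bottom of the Dirichlet spectrum of an open set (Corollary~\ref{cor:drum}). On $\R^n$, the constant of Maz'ya and Shubin~\cite{MS2} has order $(1-\gamma)^{-5}$; see also Bozzola and Brasco~\cite{BB}.
\end{itemize}
As in~\cite{MS}, we actually allow $V$ to be a measure, and we allow Dirichlet conditions outside an arbitrary open set.

The proof in~\cite{MS} that $\gamma$ may be close to $1$ uses dilations, and an integral identity for the equilibrium potential on the boundary of a smooth star-shaped body. A general Lie group has no dilations, and its spheres need not be smooth. We use instead the fact that balls can be entered along geodesics, which is enough to control their capacity as a function of the radius.

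\smallskip

Section~\ref{sec:prel} collects notation and known facts. We compare Dirichlet and Neumann spectra in Section~\ref{sec:DN}, and estimate them by means of $M_\gamma$ in Section~\ref{sec:cap}. These local estimates are summed in Section~\ref{sec:count}, and the main result is proved in Section~\ref{sec:main}.

\section{Lie groups, Schr\"odinger operators and capacity}\label{sec:prel}

\subsection{Preliminaries on balls}
Fix left-invariant vector fields $X_1,\dots,X_\nu$ on $G$ which are linearly independent and generate its Lie algebra. Set $\nabla f=(X_1f,\dots,X_\nu f)$ and $\Ls=\nabla^*\nabla$, and let $d$ be the associated Carnot--Carath\'eodory distance. It is left invariant, closed balls are compact, and any two points are joined by a minimizing geodesic; see~\cite{BC,Ni}. For $B=B(x,r)$ we write $tB=B(x,tr)$, $\Bb$ for the closed ball, and $f_B$ for the mean of $f$ on $B$. Functions are real valued, and integrals are taken with respect to $\mu$ unless another measure is displayed.

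The letter $R\geq1$ denotes an arbitrary upper bound for the radii. The positive constants $c,C$ may change from line to line, and depend only on $G$, $\mu$, $X_1,\dots,X_\nu$ and $R$. There is an integer $d_0\geq\dim G$ such that
\begin{gather}
c\,r^{d_0}\leq\mu(B)\leq C\,r^{d_0},\label{vol}\\
\int_B|f-f_B|^p\leq Cr^p\int_B|\nabla f|^p,\qquad p=1,2,\label{poinc}
\end{gather}
for all balls $B$ of radius $r\leq4R$ and all smooth $f$; see~\cite{NSW} and~\cite[Theorem 3.1]{BPV}. By~\eqref{vol} and the Vitali covering lemma, the local maximal function $g^*(y)=\sup_{0<s\leq4R}|g|_{B(y,s)}$ satisfies $\|g^*\|_2\leq C\|g\|_2$.

An \emph{$s$-net} of a set $A$ is a maximal subset $Y$ whose points have mutual distances at least $s$. The balls $B(y,s)$, $y\in Y$, cover $A$. If $s\leq R$, then by~\eqref{vol} each ball of radius $2s$ contains at most $C$ points of $Y$. If $r\geq1$ and $Y$ is a $1$-net of $B(x,r-1/2)$, then the balls $B(y,1/2)$ are disjoint subsets of $B(x,r)$, while the balls $B(y,3)$ cover $B(x,r+1)$. Therefore
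\begin{equation}\label{plusone}
\mu(B(x,r+1))\leq C\mu(B(x,r))\qquad\text{for all }r\geq1 .
\end{equation}

If $f$ is $L$-Lipschitz with respect to $d$, then $|\nabla f|\leq L$ a.e., the product and chain rules hold, and $\nabla f=0$ a.e.\ on each level set of $f$; cf.~\cite[Section 11]{HK}. Convolution on the left with an approximate identity approximates $f$ uniformly and $\nabla f$ in $L^2_{\mathrm{loc}}$, so that~\eqref{poinc} holds for Lipschitz functions. We denote by $\Lip_c(U)$ the space of Lipschitz functions on $G$ with compact support in the open set $U$. When a ball with centre $x$ is under discussion, we use the cut-off functions
\[
\chi_{a,b}=\min\Big(1,\frac{(b-d(x,\cdot))_+}{b-a}\Big),\qquad 0<a<b.
\]
Their gradient is bounded by $(b-a)^{-1}$ and vanishes a.e.\ outside $\{a<d(x,\cdot)<b\}$.

\subsection{Schr\"odinger operators}
Let $\Omega\subseteq G$ be open and non-empty, and let $V$ be a positive Radon measure on $\Omega$. We assume that the form
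\[
Q(f)=\int_G|\nabla f|^2+\int_\Omega f^2\,\dd V,\qquad f\in\Lip_c(\Omega),
\]
is closable in $L^2(\Omega)$, and call $\Hs_V$ the self-adjoint operator of its closure. Closability is automatic if $V$ has a locally integrable density, which we then also denote by $V$. If in addition $\Omega=G$, this is the operator of~\cite{BC}, by~\cite[Lemma 2.1]{BC}. Adding a constant to $V$ affects neither the discreteness of the spectrum nor $\Mo$, so potentials bounded from below are covered.

Let $N(\lambda)$ be the rank of the spectral projection of $\Hs_V$ on $(-\infty,\lambda)$. By the min-max principle, it is the supremum of the dimensions of the subspaces of $\Lip_c(\Omega)$ whose non-zero elements satisfy $Q(f)<\lambda\|f\|_2^2$. The spectrum is purely discrete if and only if $N(\lambda)<\infty$ for all $\lambda$. For a ball $B$, we set $Q_B(f)=\int_B|\nabla f|^2+\int_{B\cap\Omega}f^2\,\dd V$ and
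\begin{align*}
\sigma_D(B)&=\inf\{Q(f)\colon f\in\Lip_c(B\cap\Omega),\ \|f\|_2=1\},\\
\sigma_N(B)&=\inf\{Q_B(f)\colon f\in\Lip_c(\Omega),\ \|\one_Bf\|_2=1\}.
\end{align*}
The infimum of the empty set is $\infty$.

\subsection{Capacity}
For $r>0$ and a compact set $F\subseteq G$, put $m_r=\max(1,r^{-2})$ and
\[
\E_r(u)=\int_G\big(|\nabla u|^2+m_ru^2\big),\qquad \capa_r(F)=\inf\E_r(u),
\]
where $u$ ranges over the functions \emph{admissible} for $F$, namely those $u\in\Lip_c(G)$ with $u\geq1$ on $F$. Replacing $u$ with $\min(1,(1+\eta)u_+)$ for small $\eta>0$, we may restrict to \emph{normalized} functions, that is, to those with $0\leq u\leq1$ and $u=1$ near $F$. The capacity $\capa_r$ is left invariant, monotone and subadditive, it does not increase with $r$, and $\capa_r(F)\geq m_r\mu(F)$. Testing with $\chi_{r,r+\min(1,r)}$ and using~\eqref{vol} and~\eqref{plusone}, we get
\begin{equation}\label{capall}
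m_r\mu(B)\leq\capa_r(\Bb)\leq Cm_r\mu(B)
\end{equation}
for balls $B$ of any radius $r>0$. In particular,
\begin{equation}\label{capball}
m_r\leq Cr^{-2},\qquad c\,r^{-2}\mu(B)\leq\capa_r(\Bb)\leq Cr^{-2}\mu(B)\qquad\text{if }r\leq R.
\end{equation}

\begin{definition}
Let $B$ be a ball of radius $r$, and $\gamma\in(0,1)$. A compact set $F$ is \emph{$\gamma$-negligible} in $B$ if $\Bb\setminus\Omega\subseteq F\subseteq\Bb$ and $\capa_r(F)\leq\gamma\capa_r(\Bb)$. We define $M_\gamma(B)$ as the infimum of $V(\Bb\setminus F)$ over all such sets.
\end{definition}

\section{Comparison of Dirichlet and Neumann spectra}\label{sec:DN}

We start from a chain argument, of the kind used for pointwise Hardy inequalities~\cite{Ha}.

\begin{lemma}\label{lem:chain}
Let $B=B(x,r)$ with $r\leq2R$, and let $y\in B$ and $0<s\leq r/2$. There is a ball $B'\subseteq B(x,r-s)\cap B(y,3s)$ of radius $s$ such that, for all Lipschitz $f$,
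\[
|f(y)-f_{B'}|\leq Cs\,(\one_B|\nabla f|)^*(y).
\]
\end{lemma}

\begin{proof}
Let $\tau\mapsto z_\tau$ be a unit speed minimizing geodesic from $y$ to $x$, extended by $z_\tau=x$ for $\tau\geq d(x,y)$. For $0<\tau\leq r$ we have $d(y,z_\tau)\leq\tau$ and $d(x,z_\tau)\leq r-\tau$. Hence the balls $B_\tau=B(z_\tau,\tau)$ satisfy
\[
B_{\tau/2}\subseteq B_\tau\subseteq B\cap B(y,2\tau).
\]
The ball $B'=B(z_{2s},s)$ lies in $B_{2s}\cap B(x,r-s)\cap B(y,3s)$. If $B''\subseteq B_\tau$ is a ball of radius $\tau/2$, then~\eqref{vol} and~\eqref{poinc} give
\[
|f_{B''}-f_{B_\tau}|\leq C\tau\,|\nabla f|_{B_\tau}\leq C\tau\,(\one_B|\nabla f|)^*(y).
\]
Apply this to the consecutive pairs in the sequence $B',B_{2s},B_s,B_{s/2},\dots$ and add. Since $f_{B_\tau}\to f(y)$ as $\tau\to0$, the estimate follows.
\end{proof}

\begin{proposition}\label{prop:layer}
Let $B$ be a ball of radius $r\leq R$, let $n\geq1$ be an integer, and suppose $0<1-t\leq2\cdot4^{-n}$. Then, for all Lipschitz $f$,
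\[
\int_{B\setminus tB}f^2\leq\frac Cn\int_{tB}f^2+C\,16^n(1-t)^2r^2\int_B|\nabla f|^2.
\]
In particular, there is a constant $C_0$ such that, for all $t\in[1/2,1)$,
\begin{equation}\label{layer}
\int_Bf^2\leq C_0\int_{tB}f^2+C_0(1-t)^2r^2\int_B|\nabla f|^2 .
\end{equation}
\end{proposition}

\begin{proof}
Let $x$ be the centre of $B$. For $k=0,\dots,n-1$, put $s_k=4^k(1-t)r\leq r/2$ and
\[
A_k=\{z\colon r-4s_k\leq d(x,z)<r-s_k\}.
\]
These are disjoint subsets of $tB$, so there is $k$ such that $\int_{A_k}f^2\leq\frac1n\int_{tB}f^2$. If $y\in B\setminus tB$, then $d(x,y)\geq r-s_k$. Thus the ball $B'$ given by Lemma~\ref{lem:chain} with $s=s_k$ lies in $A_k\cap B(y,3s_k)$, and
\[
|f(y)|\leq C(\one_{A_k}f)^*(y)+Cs_k(\one_B|\nabla f|)^*(y).
\]
We conclude by the $L^2$ bound for the maximal function. For~\eqref{layer}, take $n=1$.
\end{proof}

\begin{remark}
In~\cite[Lemma 4.4]{BC}, an inequality like~\eqref{layer} is proved by compactness. The first integral on the right has a specific coefficient $C(r)\geq5$, and the second has a coefficient $\omega_r(t)$ which tends to $0$ as $t\to1$. It is left open there whether $\omega_r(t)=O((1-t)^2)$, as happens for small Riemannian balls~\cite{KS}. Choosing $n$ so that $C/n\leq4$, we see that this is so on every group and for every $r$. The order is optimal, as shown by a bump function on a ball of radius $(1-t)r/2$ contained in $B\setminus tB$.
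\end{remark}

We deduce a quantitative form of the equivalence between the Dirichlet and Neumann conditions in~\cite[Theorem 4.5]{BC}, by the cut-off argument used there.

\begin{theorem}\label{thm:DN}
For every ball $B$ of radius $r\leq R$,
\[
\sigma_N(B)\leq\sigma_D(B)\leq C\big(\sigma_N(B)+r^{-2}\big).
\]
\end{theorem}

\begin{proof}
Only the second inequality needs a proof. Take $f\in\Lip_c(\Omega)$ with $\int_Bf^2=1$, and put $q=Q_B(f)$. Let $\eps$ be the largest number in $(0,1/2]$ such that $C_0\eps^2r^2q\leq1/2$. Then $(\eps r)^{-2}\leq4r^{-2}+2C_0q$, and $\int_{(1-\eps)B}f^2\geq1/(2C_0)$ by~\eqref{layer}. The function $g=\chi_{(1-\eps)r,(1-\eps/2)r}f$ belongs to $\Lip_c(B\cap\Omega)$, and satisfies $\|g\|_2^2\geq1/(2C_0)$ and $Q(g)\leq2q+8(\eps r)^{-2}$. Hence $\sigma_D(B)\leq C(q+r^{-2})$.
\end{proof}

\section{Capacitary estimates on a ball}\label{sec:cap}

In this section we bound $\sigma_N$ from below and $\sigma_D$ from above by means of $M_\gamma$. The lower bound is a version of a classical inequality of Maz'ya, cf.~\cite[Chapter 14]{Ma}.

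\begin{lemma}\label{lem:lower}
If $B$ is a ball of radius $r\leq R$ and $\gamma\in(0,1)$, then
\[
\sigma_N(2B)\geq c\min\Big(\frac{\gamma}{r^2},\frac{M_\gamma(B)}{\mu(B)}\Big).
\]
\end{lemma}

\begin{proof}
Take $f\in\Lip_c(\Omega)$ with $\int_{2B}f^2=\mu(2B)$; we may assume $f\geq0$. The compact set $F=\{y\in\Bb\colon f(y)\leq1/2\}$ contains $\Bb\setminus\Omega$. If it is $\gamma$-negligible, then
\[
Q_{2B}(f)\geq\tfrac14V(\Bb\setminus F)\geq\tfrac14M_\gamma(B).
\]
Otherwise, $\capa_r(F)\geq c\gamma r^{-2}\mu(B)$ by~\eqref{capball}. In the norm of $L^2(2B)$ we have
\[
\|1-f_{2B}\|=\big|\|f\|-\|f_{2B}\|\big|\leq\|f-f_{2B}\|,
\]
so that $\|1-f\|\leq Cr\|\nabla f\|$ by~\eqref{poinc}. Since $2\chi_{r,2r}(1-f)$ is admissible for $F$, it follows that $\capa_r(F)\leq C\int_{2B}|\nabla f|^2$. In both cases we conclude by dividing by $\mu(2B)\leq C\mu(B)$.
\end{proof}

For the upper bound we need to know that shrinking a ball a little does not decrease its capacity much.

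\begin{definition}
A number $\eps\in(0,(1-\gamma)/2]$ is \emph{suitable} for $(r,\gamma)$ if balls $B$ of radius $r$ satisfy
\[
\capa_r\big((1-\eps)\Bb\big)\geq\tfrac{1+\gamma}{2}\capa_r(\Bb).
\]
\end{definition}

We shall use the following computation twice. Let $u\in\Lip_c(G)$ take values in $[0,1]$, and put $w=1-u$ and $\chi=\chi_{a,b}$, with centre $x$. The function $v=u+\chi w$ is admissible for $\Bb(x,a)$. Moreover, $\nabla v=(1-\chi)\nabla u+w\nabla\chi$ and $v^2\leq u^2+2\chi w$. Therefore
\begin{equation}\label{fill}
\capa_r(\Bb(x,a))\leq\E_r(u)+2\|\nabla u\|_{L^2(B(x,b))}\|w\nabla\chi\|_2+\|w\nabla\chi\|_2^2+2m_r\int_{B(x,b)}w .
\end{equation}
When we say that $G$ is stratified, it is understood that $X_1,\dots,X_\nu$ span the first layer. We then denote the dilations by $D_t$; in this case $d_0$ is the homogeneous dimension.

\begin{lemma}\label{lem:modulus}
The following hold.
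\begin{enumerate}
\item[(i)] For every $\gamma\in(0,1)$ there is $\eps=\eps(\gamma,R)$ which is suitable for $(r,\gamma)$ for all $r\leq R$.
\item[(ii)] If $G$ is stratified, then $(1-\gamma)/(2d_0)$ is suitable for every $(r,\gamma)$.
\item[(iii)] On any group, for every $\rho\leq R$ there is $r\in[\rho/2,\rho]$ such that $c(1-\gamma)$ is suitable for $(r,\gamma)$ for all $\gamma\in(0,1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $B=B(e,r)$ and $\kappa=\capa_r(\Bb)$.

(i) Fix an integer $n\geq2$, and put $t=1-4^{-n}$. Let $u$ be normalized for $t\Bb$, with $\E_r(u)\leq2\kappa$. Put $w=1-u$ and $g=|\nabla u|^*$, so that $\|g\|_2^2\leq C\kappa$. For $k=0,\dots,n-1$ let $s_k=2^k4^{-n}r$; then $2s_k\leq2^{-n}r\leq tr$. Apply Lemma~\ref{lem:chain} to the ball $B_k=B(e,tr+2s_k)$ with $s=2s_k$. Since $w=0$ on $tB$, we obtain
\[
w\leq Cs_k\,g\qquad\text{on }B_k .
\]
The gradients of the functions $\chi_k=\chi_{tr+s_k,\,tr+2s_k}$ live on pairwise disjoint annuli, and $|w\nabla\chi_k|\leq Cg$. Hence there is $k$ such that $\|w\nabla\chi_k\|_2^2\leq C\kappa/n$. Moreover, by~\eqref{capball},
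\[
m_r\int_{B_k}w\leq Cr^{-2}s_k\,\mu(B)^{1/2}\kappa^{1/2}\leq C2^{-n}\kappa .
\]
As $tr+s_k\geq r$, inequality~\eqref{fill} gives $\kappa\leq\E_r(u)+Cn^{-1/2}\kappa$. Thus
\[
\capa_r(t\Bb)\geq(1-Cn^{-1/2})\kappa,
\]
and $\eps=4^{-n}$ is suitable when $n$ is large in terms of $\gamma$ and $R$.

(ii) If $0<t<1$ and $u$ is admissible for $t\Bb$, then $u\circ D_t$ is admissible for $\Bb$ and $\E_r(u\circ D_t)\leq t^{-d_0}\E_r(u)$. Hence $\capa_r(t\Bb)\geq t^{d_0}\kappa\geq(1-d_0(1-t))\kappa$.

(iii) The function $\psi(s)=m_s^{-1}\capa_s(\Bb(e,s))$ is non-decreasing, because $m_s^{-1}$ is. For the same reason, $\capa_r(t\Bb)\geq m_r\psi(tr)$ for $0<t<1$. By the Hardy--Littlewood inequality for the measure $\dd\psi$ on $(0,2\rho)$, the set of those $r\leq\rho$ such that $\psi(r)-\psi(r-h)>Ah$ for some $h\in(0,r)$ has Lebesgue measure at most $C\psi(2\rho)/A$. Take for $A$ a large multiple of $\psi(2\rho)/\rho$, and note that $\psi(2\rho)\leq C\psi(\rho/2)$ by~\eqref{vol} and~\eqref{capall}. We find $r\in[\rho/2,\rho]$ such that $\psi(r)-\psi(tr)\leq C(1-t)\psi(r)$ for all $t\in(0,1)$. Therefore $\capa_r(t\Bb)\geq(1-C(1-t))\kappa$.
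\end{proof}

The test function in the next lemma has the form used in~\cite{MS,MS2}; as in~\cite{BB}, we build it from an almost minimizer. What changes is the way its norm is estimated.

\begin{lemma}\label{lem:test}
Let $B$ be a ball of radius $r\leq R$, and let $\eps$ be suitable for $(r,\gamma)$. If $F\subseteq\Bb$ is compact and $\capa_r(F)\leq\gamma\capa_r(\Bb)$, then there is $f\in\Lip_c(B\setminus F)$ such that
\[
0\leq f\leq1,\qquad\int_Gf^2\geq c\,\eps^2(1-\gamma)\mu(B),\qquad\int_G|\nabla f|^2\leq\frac{C}{\eps^2r^2}\int_Gf^2 .
\]
\end{lemma}

\begin{proof}
Write $\kappa=\capa_r(\Bb)$ and $\capa_r(F)=(1-\delta)\kappa$, so that $\eps\leq1-\gamma\leq\delta\leq1$. Choose $u$ and $P$ normalized for $F$ and $\Bb$ respectively, with
\[
\E_r(u)\leq(1-\tfrac34\delta)\kappa,\qquad\E_r(P)\leq(1+\tfrac14\delta)\kappa,
\]
and put $w=1-u$. The function $(P+u)/2$ is admissible for $F$, and $P-u=w$ on $B$. By the parallelogram law,
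\begin{equation}\label{par}
\int_B|\nabla w|^2\leq\E_r(P-u)=2\E_r(P)+2\E_r(u)-4\E_r\big(\tfrac{P+u}2\big)\leq3\delta\kappa .
\end{equation}
Let $B'=(1-\eps/2)B$, and define $\alpha\geq0$ by $\int_{B'}w^2=\alpha^2\eps^2r^2\delta\kappa$. We apply~\eqref{fill} with $\chi=\chi_{(1-\eps)r,(1-\eps/2)r}$. Its left-hand side is at least $(1-\delta/2)\kappa$, because $\eps$ is suitable. On the right, $\|w\nabla\chi\|_2\leq2\alpha(\delta\kappa)^{1/2}$ and, by~\eqref{capball},
\[
m_r\int_{B'}w\leq Cr^{-2}\mu(B)^{1/2}\alpha\,\eps r(\delta\kappa)^{1/2}\leq C\alpha\,\eps\,\delta^{1/2}\kappa\leq C\alpha\,\delta\kappa .
\]
Together with~\eqref{par}, this gives $\delta\kappa/4\leq(C\alpha+4\alpha^2)\delta\kappa$, whence $\alpha\geq c$. Consequently
\[
\int_{B'}w^2\geq c\,\eps^2(1-\gamma)\mu(B),\qquad\int_B|\nabla w|^2\leq\frac C{\eps^2r^2}\int_{B'}w^2 .
\]
The second inequality and~\eqref{layer} imply $\int_Bw^2\leq C\int_{B'}w^2$. Now set
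\[
f=\chi_{(1-\eps/2)r,(1-\eps/4)r}\,w .
\]
It belongs to $\Lip_c(B\setminus F)$, since $w=0$ near $F$, and it equals $w$ on $B'$. Finally,
\[
\int_G|\nabla f|^2\leq2\int_B|\nabla w|^2+\frac{32}{\eps^2r^2}\int_Bw^2\leq\frac C{\eps^2r^2}\int_Gf^2 .\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:local}
Let $B$ be a ball of radius $r\leq R$, let $\gamma\in(0,1)$, and let $\eps$ be suitable for $(r,\gamma)$. Then
\[
c\min\Big(\frac{\gamma}{r^2},\frac{M_\gamma(B)}{\mu(B)}\Big)\leq\sigma_N(2B)\leq\sigma_D(B)\leq\frac C{\eps^2}\Big(\frac1{r^2}+\frac{M_\gamma(B)}{(1-\gamma)\mu(B)}\Big).
\]
\end{theorem}

\begin{proof}
The first inequality is Lemma~\ref{lem:lower}, and the second is clear. If $F$ is $\gamma$-negligible, then $B\setminus F\subseteq\Omega$. The function $f$ of Lemma~\ref{lem:test} therefore lies in $\Lip_c(B\cap\Omega)$, and $\int f^2\,\dd V\leq V(\Bb\setminus F)$. The third inequality follows by taking the infimum over $F$.
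\end{proof}

On a stratified group with $d_0\geq3$ one may also consider the \emph{Wiener capacity}, which is defined as $\capa_r$ but with $m_r=0$. On $\R^n$ it is the capacity used in~\cite{MS,MS2}.

\begin{corollary}\label{cor:drum}
Assume that $G$ is stratified and $V=0$. If a ball $B$ of radius $r\leq R$ satisfies $\capa_r(\Bb\setminus\Omega)\leq\gamma\capa_r(\Bb)$, then
\[
\inf\sigma(\Hs_0)\leq C(1-\gamma)^{-2}r^{-2}.
\]
If $d_0\geq2$, the order $(1-\gamma)^{-2}$ is optimal as $\gamma\to1$. If $d_0\geq3$, both assertions hold also for the Wiener capacity, with no restriction on $r$.
\end{corollary}

\begin{proof}
Since $M_\gamma(B)=0$, the bound follows from Theorem~\ref{thm:local} and Lemma~\ref{lem:modulus}(ii). For its optimality, let $B=B(e,1)$ and $\Omega=(2-t)B\setminus t\Bb$, where $2/3\leq t<1$. Applying~\eqref{layer} to the ball $(2-t)B$, we get $\inf\sigma(\Hs_0)\geq c(1-t)^{-2}$. If $P$ is admissible for $\Bb$, then $P\circ D_{1/t}$ is admissible for $t\Bb=\Bb\setminus\Omega$, and
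\[
\E_1(P\circ D_{1/t})=t^{d_0-2}\int_G|\nabla P|^2+t^{d_0}\int_GP^2\leq\E_1(P)-(1-t^{d_0})\mu(B).
\]
So the assumption holds with $\gamma=1-c(1-t)$, and $\inf\sigma(\Hs_0)\geq c(1-\gamma)^{-2}$.

When $d_0\geq3$, the Wiener capacity of $\Bb(x,r)$ is a constant multiple of $r^{d_0-2}$, by dilation, and the constant is positive by the Sobolev inequality~\cite{Fo}. Hence~\eqref{capball} holds with $m_r=0$. The proofs of~\eqref{fill}, of Lemma~\ref{lem:modulus}(ii) and of Lemma~\ref{lem:test} use only~\eqref{capball} and $m_r\geq0$, so they apply unchanged. Dilations reduce every radius to $r=1$. In the example above one may now take $\gamma=t^{d_0-2}$.
\end{proof}

\section{Counting eigenvalues}\label{sec:count}

We call a ball $B$ of radius $r$ a \emph{$\gamma$-well} if $M_\gamma(B)\leq r^{-2}\mu(B)$. Let $n_\gamma(r)$ be the supremum of the cardinalities of the families of pairwise disjoint $\gamma$-wells of radius $r$. It is finite if and only if the centres of these wells form a bounded set. On $\R^n$, eigenvalue bounds by counting cubes are classical: see Rozenblum~\cite{Ro} for capacitary bounds, and Fefferman~\cite{Fe} for polynomial potentials. We use the same bracketing scheme.

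\begin{theorem}\label{thm:count}
For every $\gamma\in(0,1)$ there is $C_\gamma$, independent of $V$ and $\Omega$, such that for all $r\in(0,1]$
\[
N(c\gamma r^{-2})\leq C\,n_\gamma(r)\qquad\text{and}\qquad n_\gamma(r)\leq N(C_\gamma r^{-2}).
\]
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:local} and Lemma~\ref{lem:modulus}(i), every $\gamma$-well $B$ of radius $r$ satisfies $\sigma_D(B)<C_\gamma r^{-2}$. Test functions supported in disjoint wells are orthogonal both in $L^2$ and for $Q$. This proves the second inequality.

For the first, assume $n_\gamma(r)<\infty$. Let $Y$ be an $r$-net of $G$, write $B_y=B(y,r)$, and let $I$ be the set of those $y\in Y$ for which $B_y$ is a $\gamma$-well. Each $B_y$ meets at most $C$ of the other balls, so $\#I\leq Cn_\gamma(r)$. Suppose that $f\in\Lip_c(\Omega)$ has mean zero on $B_y$ for all $y\in I$. Then
\[
\int_{B_y}f^2\leq C\gamma^{-1}r^2\,Q_{2B_y}(f)\qquad\text{for all }y\in Y,
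\]
by~\eqref{poinc} if $y\in I$, and by Lemma~\ref{lem:lower} otherwise. Summing over $y$, we obtain $Q(f)\geq c\gamma r^{-2}\|f\|_2^2$. This holds on a subspace of codimension at most $\#I$, whence $N(c\gamma r^{-2})\leq\#I$.
\end{proof}

For the Euclidean counterpart of the next estimate, see~\cite[Section 5]{MS2} and the work of Maz'ya and Otelbaev quoted there.

\begin{corollary}\label{cor:ess}
Fix $\gamma\in(0,1)$. Let $\rho$ be the infimum of the $r\in(0,1]$ such that $n_\gamma(r)<\infty$, and $\rho=1$ if there are none. Then
\[
c\,\gamma\,\rho^{-2}\leq1+\inf\sigma_{\mathrm{ess}}(\Hs_V)\leq C(1-\gamma)^{-3}\rho^{-2},
\]
and $(1-\gamma)^{-3}$ may be replaced with $(1-\gamma)^{-2}$ if $V=0$. Moreover, for $p>0$, the operator $(1+\Hs_V)^{-1}$ belongs to the Schatten class of order $p$ if and only if $\sum_{k\geq0}4^{-kp}n_\gamma(2^{-k})<\infty$.
\end{corollary}

\begin{proof}
Since $\inf\sigma_{\mathrm{ess}}(\Hs_V)=\inf\{\lambda\colon N(\lambda)=\infty\}$, the lower bound follows from Theorem~\ref{thm:count}. If $\rho>0$, choose $r\in[\rho/4,\rho/2]$ as in Lemma~\ref{lem:modulus}(iii). Then $n_\gamma(r)=\infty$, and Theorem~\ref{thm:local} gives $\sigma_D(B)\leq C(1-\gamma)^{-3}r^{-2}$ for each $\gamma$-well $B$ of radius $r$. If $V=0$, then $M_\gamma(B)=0$ for these wells, and the exponent improves to $-2$.

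The Schatten condition is equivalent to $\sum_{k\geq0}4^{-kp}N(a4^k)<\infty$, for any fixed $a>0$. So the last assertion also follows from Theorem~\ref{thm:count}.
\end{proof}

\section{Necessary and sufficient conditions}\label{sec:main}

\subsection{The criterion}
Recall that $\Theta(S)$ was defined in~\eqref{Theta}.

\begin{theorem}\label{thm:main}
Let $S\subseteq(0,\infty)\times(0,1)$ satisfy $\Theta(S)=\infty$. The following statements are equivalent:
\begin{enumerate}
\item the spectrum of $\Hs_V$ is purely discrete;
\item $\Mo$ holds for all $r>0$ and all $\gamma\in(0,1)$;
\item $\Mo$ holds for all $(r,\gamma)\in S$.
\end{enumerate}
\end{theorem}

\begin{proof}
If $\Mo$ fails, then $M_\gamma$ is bounded on an infinite family of disjoint balls of radius $r$. By Theorem~\ref{thm:local} and Lemma~\ref{lem:modulus}(i), with $R=\max(1,r)$, so is $\sigma_D$. Hence $N(\lambda)=\infty$ for some $\lambda$. Thus (1) implies (2), which obviously implies (3).

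Assume (3), and choose $(r_j,\gamma_j)\in S$ such that $\gamma_j/((1-\gamma_j)\phi(r_j))\to\infty$. After passing to a subsequence, one of two cases occurs.

Suppose first that $r_j\to0$. Then $\phi(r_j)\geq r_j^2$ for large $j$. Distinguishing whether or not $\gamma_j\geq1/2$, we see that
\[
\frac{\gamma_j}{r_j^2}\geq\frac12\min\Big(\frac1{r_j^2},\frac{\gamma_j}{(1-\gamma_j)r_j^2}\Big)\to\infty .
\]
By (3), $n_{\gamma_j}(r_j)<\infty$. Theorem~\ref{thm:count} gives $N(c\gamma_jr_j^{-2})<\infty$ for large $j$, and (1) follows.

Suppose now that $r_j\geq r_0$ for all $j\geq1$ and some $r_0\in(0,1]$. Since $(1-\gamma_j)\phi(r_j)\to0$, we get from~\eqref{capall}
\begin{equation}\label{deficit}
(1-\gamma_j)\capa_{r_j}(\Bb(e,r_j))\to0 .
\end{equation}
Assume by contradiction that (1) fails. By Theorem~\ref{thm:count}, $n_{1/2}(s)=\infty$ for some $s\leq r_0$, so there are $\frac12$-wells $B(x_k,s)$ with $x_k\to\infty$. Apply Lemma~\ref{lem:test} in each of them to a $\frac12$-negligible set which almost realizes $M_{1/2}$. We obtain functions $f_k\in\Lip_c(B(x_k,s)\cap\Omega)$ with values in $[0,1]$, and constants $a,A>0$ independent of $k$, such that
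\[
\int_Gf_k\geq a,\qquad\E_{r_0}(f_k)\leq A,\qquad V(\{f_k>0\})\leq A .
\]
Let $B=B(x_k,r_j)$ and $F=\{y\in\Bb\colon f_k(y)=0\}$, so that $F\supseteq\Bb\setminus\Omega$. If $P$ is normalized for $\Bb$ and $\tau=a/A$, then $P-\tau f_k$ is admissible for $F$. Since $P=1$ near the support of $f_k$ and $1\leq m_{r_j}\leq m_{r_0}$,
\[
\E_{r_j}(P-\tau f_k)=\E_{r_j}(P)-2\tau m_{r_j}\int_Gf_k+\tau^2\E_{r_j}(f_k)\leq\E_{r_j}(P)-\frac{a^2}A .
\]
Therefore $\capa_{r_j}(F)\leq\capa_{r_j}(\Bb)-a^2/A$. By~\eqref{deficit}, there is $j$, independent of $k$, for which $F$ is $\gamma_j$-negligible in $B$. Then $M_{\gamma_j}(B(x_k,r_j))\leq A$ for all $k$, which contradicts (3).
\end{proof}

\subsection{Perforated potentials}
We now show that the assumption $\Theta(S)=\infty$ cannot be weakened. The potential will be large outside a sparse sequence of small balls. Inside them it will vanish, except on many tiny balls of the critical size known from homogenization~\cite{CM}. For small radii on $\R^n$, compare the open set in~\cite[Theorem 2.7]{MS}. In this subsection we assume $\dim G\geq2$, so that $d_0\geq2$ and
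\[
T(a,h)=\int_a^hs^{1-d_0}\,\dd s\to\infty\qquad\text{as }a\to0 .
\]

\begin{lemma}\label{lem:cell}
Let $y\in G$ and $0<2a\leq h\leq1$, and write $T=T(a,h)$.
\begin{enumerate}
\item[(i)] There is a Lipschitz function $u_y$ with $\one_{\Bb(y,a)}\leq u_y\leq\one_{B(y,h)}$ such that
\[
\int_G|\nabla u_y|^2\leq\frac CT,\qquad\int_Gu_y\leq\frac{Ch^2}T .
\]
\item[(ii)] Every Lipschitz function $w$ satisfies
\[
\int_{B(y,h)}w^2\leq Ch^{d_0}T\int_{B(y,h)}|\nabla w|^2+C\Big(\frac ha\Big)^{d_0}\int_{B(y,a)}w^2 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a geometric progression $a=s_0<\dots<s_n=h$ with ratio in $[2,4]$. Put $B_i=B(y,s_i)$, $\ell=\max(a,d(y,\cdot))$ and $K=\ell^{1-d_0}$. By~\eqref{vol},
\begin{equation}\label{K}
\int_{B_n}K^2\leq C\sum_{i=1}^ns_i^{2-d_0}\leq CT .
\end{equation}

(i) Let $u_y=T(\ell,h)/T$ on $B_n$, and $u_y=0$ elsewhere. Then $|\nabla u_y|\leq\one_{B_n}K/T$, and the first bound follows from~\eqref{K}. By Fubini's theorem,
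\[
\int_Gu_y\leq\frac1T\int_0^hs^{1-d_0}\mu(B(y,s))\,\dd s\leq\frac{Ch^2}T .
\]

(ii) As $d_0\geq2$, we have $\sum_{i=1}^ns_i^{1-d_0}\one_{B_i}\leq CK$. Hence, by~\eqref{poinc} with $p=1$ and~\eqref{K},
\[
|w_{B_n}-w_{B_0}|\leq C\sum_{i=1}^ns_i^{1-d_0}\int_{B_i}|\nabla w|\leq CT^{1/2}\bigg(\int_{B_n}|\nabla w|^2\bigg)^{1/2}.
\]
Now write $w=(w-w_{B_n})+(w_{B_n}-w_{B_0})+w_{B_0}$. For the first term use~\eqref{poinc} with $p=2$ and the inequality $h^2\leq Ch^{d_0}T$; for the third use Jensen's inequality.
\end{proof}

\begin{theorem}\label{thm:sharp}
Assume that $\dim G\geq2$ and $\Theta(S)<\infty$, and let $\Omega=G$. There is a locally bounded function $V\geq0$ such that $\Mo$ holds for all $(r,\gamma)\in S$, while the spectrum of $\Hs_V$ is not purely discrete.
\end{theorem}

\begin{proof}
Write $\Theta=\Theta(S)$. The constants $c,C$ below are those for $R=1$. We shall fix $r_0\in(0,1)$ in Step 4, depending only on $\Theta$ and on these constants.

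Step 1: the construction. If $(r,\gamma)\in S$, then $1-\gamma\geq(1+\Theta\phi(r))^{-1}$. If also $r\geq r_0$, then~\eqref{capall} gives
\begin{equation}\label{b}
(1-\gamma)\capa_r(\Bb(e,r))\geq\frac{\mu(B(e,r_0))}{1+\Theta+\Theta\mu(B(e,r_0))}=:b>0 .
\end{equation}
By Lemma~\ref{lem:cell}(i) with $h=1$, there is $\rho\in(0,1/2]$ such that $\capa_{r_0}(\Bb(e,\rho))\leq b/2$. For $k\geq1$, pick $x_k$ with $d(e,x_k)=10^k$, and put $W_k=\Bb(x_k,\rho)$.

Choose $h_k\in(0,1]$ tending to $0$, and so small that $h_k^{d_0}T(h_k/2,h_k)\leq r_0^2$. Then there is $a_k\in(0,h_k/2]$ such that
\begin{equation}\label{critical}
h_k^{d_0}\,T(a_k,h_k)=r_0^2 .
\end{equation}
Let $Y_k$ be an $h_k$-net of $B(x_k,3)$, so that $\#Y_k\leq Ch_k^{-d_0}$, and let $E_k=\bigcup_{y\in Y_k}B(y,a_k)$. Define
\[
V=d(e,\cdot)\,\one_{G\setminus\bigcup_kW_k}+\sum_{k\geq1}k\Big(\frac{h_k}{a_k}\Big)^{d_0}\one_{E_k}.
\]
This function is locally bounded.

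Step 2: the spectrum is not discrete. Let $U_k=\max_{y\in Y_k}u_y$, where $u_y$ is given by Lemma~\ref{lem:cell}(i) with $a=a_k$ and $h=h_k$. By~\eqref{critical},
\[
\int_G|\nabla U_k|^2\leq Cr_0^{-2},\qquad\int_GU_k\leq Cr_0^{-2}h_k^2\to0 .
\]
The functions $f_k=(\rho-d(x_k,\cdot))_+(1-U_k)$ are supported in the disjoint sets $W_k$ and vanish on $E_k$, so that $Vf_k=0$. The sequence $Q(f_k)$ is bounded, and $\|f_k\|_2$ has a positive limit. Hence $N(\lambda)=\infty$ for some $\lambda$.

It remains to prove $\Mo$ for a fixed $(r,\gamma)\in S$. Let $B=B(x,r)$, with $x$ so far from $e$ that $\Bb$ meets at most one $W_k$. Put $W=\Bb\cap\bigcup_kW_k$, and let $F$ be $\gamma$-negligible in $B$.

Step 3: the case when $r\geq r_0$ or $W=\emptyset$. By~\eqref{b} and the choice of $\rho$, we have $\capa_r(W)\leq\frac{1-\gamma}2\capa_r(\Bb)$. Therefore $\capa_r(F\cup W)\leq\frac{1+\gamma}2\capa_r(\Bb)$. Apply Lemmas~\ref{lem:modulus}(i) and~\ref{lem:test} to $F\cup W$, with $\frac{1+\gamma}2$ in place of $\gamma$ and $R=\max(1,r)$. They show that $\mu(B\setminus(F\cup W))\geq\beta$ for some $\beta>0$ depending only on $r$ and $\gamma$. Hence
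\[
\int_{\Bb\setminus F}V\geq\beta\,(d(e,x)-r).
\]

Step 4: the case when $r<r_0$ and $\Bb$ meets $W_k$. Here $B\subseteq B(x_k,3)$, and $k\to\infty$ as $x\to\infty$, so we may assume $h_k\leq r/4$. Since $d_0\geq2$, we have $\gamma\leq\Theta\phi(r)\leq C\Theta r^2$. By~\eqref{capball}, there is $u$ normalized for $F$ such that $\E_r(u)\leq C\Theta\mu(B)$. Put $w=1-u$.

The balls $B(y,h_k)$, $y\in Y_k$, which meet $\frac12B$ cover $\frac12B$, lie in $B$, and have bounded overlap. We sum the inequality of Lemma~\ref{lem:cell}(ii) over them. By~\eqref{critical} and the definition of $V$,
\[
\int_{\frac12B}w^2\leq Cr_0^2\int_B|\nabla u|^2+\frac Ck\int_BVw^2\leq Cr_0^2\,\E_r(u)+\frac Ck\int_{\Bb\setminus F}V .
\]
Moreover, $\int_Gu^2\leq r_0^2\,\E_r(u)$. As $1\leq2u^2+2w^2$, we conclude that
\[
c\,\mu(B)\leq\mu(\tfrac12B)\leq C\Theta r_0^2\,\mu(B)+\frac Ck\int_{\Bb\setminus F}V,
\]
with constants independent of $r_0$ and $\rho$. Fix $r_0$ so that $C\Theta r_0^2\leq c/2$. Then $\int_{\Bb\setminus F}V\geq ck\,\mu(B)$.

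The lower bounds of Steps 3 and 4 do not depend on $F$ and diverge as $x\to\infty$. This proves $\Mo$.
\end{proof}

\subsection{Examples and remarks}
By Theorems~\ref{thm:main} and~\ref{thm:sharp}, when $\dim G\geq2$ a family $S$ gives a criterion valid for all potentials if and only if $\Theta(S)=\infty$. Three cases deserve mention.
\begin{itemize}
\item If $S=\{(r,\gamma(r))\colon0<r\leq1\}$ and $\sup\gamma<1$, the requirement is that $\limsup_{r\to0}r^{-2}\gamma(r)=\infty$, as in~\cite{MS}. It holds for every constant $\gamma$.
\item If the radius is fixed, the requirement is that $\gamma$ accumulate at $1$.
\item If $S=\{(r_j,\gamma_j)\}$ with $r_j\to\infty$, the requirement is that
\[
\liminf_{j\to\infty}\,(1-\gamma_j)\,\mu(B(e,r_j))=0.
\]
\end{itemize}

The removal of $F$ is unnecessary for Muckenhoupt potentials. Let $\Omega=G$, and suppose that for some $\delta>0$ one has $\mu(\{y\in B\colon V(y)\geq\delta V_B\})\geq\delta\mu(B)$ for all balls $B$ of radius $r\leq1$. A $\gamma$-negligible set satisfies $\mu(F)\leq r^2\capa_r(F)\leq C\gamma\mu(B)$. Hence, for small $\gamma$,
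\[
\frac{\delta^2}2\int_BV\leq M_\gamma(B)\leq\int_{\Bb}V .
\]
Theorem~\ref{thm:main} then says that the spectrum is discrete if and only if $\int_{B(x,r)}V\to\infty$ for every $r>0$, in agreement with~\cite{BC,Ni}. Theorem~\ref{thm:count} adds two-sided bounds for $N(\lambda)$ in terms of the means of $V$.

One quantitative question remains open. On a group which is not stratified, Lemma~\ref{lem:modulus}(iii) gives the bound of Corollary~\ref{cor:drum} for at least one radius in each interval $[\rho/2,\rho]$, $\rho\leq R$. We do not know whether it holds for every radius. This does not affect the criteria above, for which Lemma~\ref{lem:modulus}(i) suffices.

\end{document}
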